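# Feichtinger's algebra as a retract: a short proof of Spronk's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spronk gave Feichtinger's algebra $S_0(G)$ of an arbitrary locally compact group an operator space structure. He showed that it is an operator Segal algebra with a minimality property, and that it respects tensor products, restriction to closed subgroups and averaging over normal subgroups. We derive these results from one reproducing formula, which exhibits $S_0(G)$ as a completely complemented subspace of $L^1(G)\hat\otimes A(G)$. The proof also gives a completely bounded right inverse for the averaging map.

## 1. The theorem and earlier work

Let $G$ be a locally compact group with left Haar measure. No countability, amenability or unimodularity is assumed. Write $L_su(x)=u(s^{-1}x)$. Let $A(G)$ be the Fourier algebra, $A_C(G)$ the ideal of functions supported in a compact set $C$, and $A_c(G)=\bigcup_C A_C(G)$. Operator spaces are complete, "cb" means completely bounded, and $\hat\otimes$ is the operator projective tensor product.

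We use Spronk's definition [S]. Let $I$ be a non-zero closed ideal of $A(G)$ whose elements are supported in one compact set $K$. Let $S_I$ be the space of sums

$$u=\sum_{t\in G}L_tu_t,\qquad u_t\in I,\qquad \sum_t\|u_t\|_{A(G)}<\infty. \tag{1}$$

It carries the quotient operator space structure induced by the map $\ell^1(G)\hat\otimes I\to S_I$, $\delta_t\otimes u\mapsto L_tu$.

We need three more terms.

* An *operator Segal algebra* in a completely contractive Banach algebra is a dense left ideal with its own operator space structure, for which the inclusion and the module action are cb. It is *contractive* if both are completely contractive.
* A cb map $T:E\to F$ is a *complete surjection* if it induces a complete isomorphism $E/\ker T\to F$. Equivalently, every $y\in M_n(F)$ has a preimage of norm at most $c\|y\|$, with $c$ independent of $n$ and $y$.
* A non-zero ideal $X$ of $A(G)$ with a complete norm is *admissible* if the inclusion and the module action are bounded, and the $L_s$ act on $X$ with uniformly bounded norms. Every Segal algebra in $A(G)$ with isometric left translations is admissible.

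**Theorem.**

**(a)** $S_I$ is a contractive operator Segal algebra in $A(G)$, on which left translations act strongly continuously by complete isometries. It is boundedly contained in every admissible ideal $X$, and the inclusion is cb if $X$ is a cb $A(G)$-module. As a set, and up to complete isomorphism by the identity map, $S_I$ is independent of $I$. We denote it by $S_0(G)$.

**(b)** $S_0(G)$ is an operator Segal algebra in $L^1(G)$. It is pseudo-symmetric, that is, right translations act strongly continuously on it. It is symmetric only if $G$ is unimodular.

**(c)** For every locally compact group $H$, the map $u\otimes v\mapsto u\times v$, where $(u\times v)(x,y)=u(x)v(y)$, extends to a complete isomorphism
$$S_0(G)\hat\otimes S_0(H)\cong S_0(G\times H).$$

**(d)** For every closed subgroup $H$, restriction $S_0(G)\to S_0(H)$ is a complete surjection.

**(e)** For every closed normal subgroup $N$, the map $\tau u(xN)=\int_Nu(xn)\,dn$ is a complete surjection $S_0(G)\to S_0(G/N)$. It has a cb linear right inverse.

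**(f)** If a linear bijection $\Phi:S_0(G)\to S_0(H)$ preserves pointwise products and convolutions, then $\Phi u=u\circ\alpha$ for an isomorphism of topological groups $\alpha:H\to G$.

### Earlier work

For abelian groups, the Banach space theory is due to Feichtinger [F1]; Jakobsen [J] gives a modern treatment. Minimal spaces on general groups appear in [F2]. Apart from the refinements listed below, the theorem is Spronk's: it collects Theorem 2.2, Corollary 2.4(i), and Theorems 3.1, 3.3, 3.6 and 3.7 of [S].

The only other treatment of the operator space results that I know is by Öztop and Spronk [OS]. They extend the theory to Figà-Talamanca–Herz algebras and consider minimality under uniformly bounded translations. They retain the dual matrix calculus of [S], and describe their proofs as "much more elementary — though harder" than those of [S].

### What is new

The contribution is the proof. It uses only the classical facts in Section 2, and it removes the following ingredients of [S].

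| Part | Used in [S] | Used here |
|---|---|---|
| (a), (d), (e) | Trace-class matrix spaces $\mathrm T_n(V)$, $\mathrm T_\infty(V)$ and open mapping arguments | The definition of $S_I$ and formula (2) |
| (a) | Localisation in regular Banach algebras | Formula (2) |
| (b) | The Lebesgue–Fourier operator Segal algebra of [FSW] | Multiplication by $1_{tK}$ |
| (c) | Almost connected open subgroups and injectivity of their von Neumann algebras | Two explicit mutually inverse maps |
| (e) | Measurable Schur multipliers, auxiliary ideals with their own operator space structures, modular function computations | One map of the form $T\mapsto W^*(T\otimes1)P$ |
| (f) | Approximate identities | Positivity sets of convolutions |

The argument also gives four statements not in [S]: the retraction (4), complete boundedness in the minimality statement, the right inverse in (e), and (f) without assuming that $\Phi$ is bounded.

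The underlying ideas have a history. Localising by translates of a window, and the use of retracts, come from Feichtinger's theory of Wiener amalgams (see [F3]) and from coorbit theory [FG]. Reproducing formulas are used to prove Banach space kernel and tensor product theorems in [BGS]. The observation here is that this method makes complete boundedness almost automatic, because every bounded map out of an $L^1$-space is cb.

## 2. Standard facts

For (O1) and (O2) see [ER2].

**(O1)** The product $\hat\otimes$ is associative, commutative and functorial for cb maps, and it preserves complete quotient maps. Moreover $CB(E\hat\otimes F,X)=CB(E,CB(F,X))$ isometrically.

**(O2)** Bounded maps out of $L^1(\mu)$, and bounded maps into $L^\infty(\mu)$, are cb with the same norm. The predual $L^1(\mu)$ is a completely contractive $L^\infty(\mu)$-module. As a Banach space, $L^1(\mu)\hat\otimes E$ is the Banach projective tensor product, that is, the Bochner space $L^1(\mu;E)$. Also $L^1(G)\hat\otimes L^1(H)=L^1(G\times H)$.

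**(A1)** The Fourier–Stieltjes algebra $B(G)$ is a completely contractive Banach algebra. It contains $A(G)=VN(G)_*$ completely isometrically as a closed ideal, stable under complex conjugation. Left and right translations are complete isometries of both algebras and are strongly continuous on $A(G)$. Composition with a continuous homomorphism $G\to Q$ is a complete contraction $B(Q)\to B(G)$.

The ideal $A_c(G)$ is dense in $A(G)$ and in $L^1(G)$. It contains a function equal to $1$ on any given compact set, and non-negative bump functions with arbitrarily small support at any point. The characters of $A(G)$ are the point evaluations.

See [E] for these facts. The matrix norm assertions hold because the adjoints of the maps involved are $*$-homomorphisms or multiplications by unitaries.

**(A2)** (Effros–Ruan [ER1].) $A(G)\hat\otimes A(H)=A(G\times H)$ completely isometrically, through $u\otimes v\mapsto u\times v$.

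**(A3)** (Herz [H].) For a closed subgroup $H$, restriction maps $A(G)$ onto $A(H)$. Its adjoint is an injective $*$-homomorphism, so it is a complete quotient map.

We will use one immediate consequence of (O1) and (O2) three times.

**(M)** Let $X$ be a cb module over an algebra $B$, and let $T:L^1(\mu)\to X$ be bounded. Then $f\otimes b\mapsto b\cdot Tf$ extends to a cb map $L^1(\mu)\hat\otimes B\to X$.

Integrals of the form $\int f(s)F(s)\,ds$, with $f\in L^1(G)$ and $F$ bounded and norm continuous, exist as Bochner integrals. Indeed, $f$ vanishes almost everywhere off a $\sigma$-compact set, and on that set $F$ has separable range.

## 3. The retraction

### 3.1. What the definition gives

Let $T_t:I\to E$ $(t\in G)$ be linear maps with $\|T_t\|_{cb}\le c$. By (O1) and (O2), the map $\delta_t\otimes u\mapsto T_tu$ has cb norm at most $c$ on $\ell^1(G)\hat\otimes I$. If $\sum_tT_tu_t$ depends only on the sum (1), this map passes to the quotient $S_I$. Taking $T_t=TL_t$ gives the following test.

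**(U)** If a linear operation $T$ can be applied term by term to the series (1), then
$$\|T:S_I\to E\|_{cb}\le\sup_{t\in G}\|TL_t:I\to E\|_{cb}.$$
In particular, $T$ maps $S_I$ into $E$ when the right side is finite.

The series (1) converges absolutely in $A(G)$, and hence uniformly. This justifies termwise application for every operation below except $\tau$, for which we check it separately.

**Lemma 1.** The inclusion $S_I\to A(G)$ is completely contractive, each $L_s$ is a complete isometry of $S_I$, and $S_I$ is a completely contractive $B(G)$-module. In particular, $S_I$ is admissible.

*Proof.* Each $L_t$ is a complete contraction from $I$ to $A(G)$ and, by definition, from $I$ to $S_I$. So (U) shows that the inclusion, $L_s$ and $L_{s^{-1}}$ are complete contractions.

The space $I$ is an ideal of $B(G)$, since $bu=(b\chi)u$ for $u\in I$ when $\chi\in A_c(G)$ equals $1$ on $K$. Given $b=[b_{ij}]\in M_n(B(G))$, put $Tu=[b_{ij}u]$. Then
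$$TL_tu=\big[L_t\big((L_{t^{-1}}b_{ij})\,u\big)\big],$$
so $TL_t:I\to M_n(S_I)$ has cb norm at most $\|b\|$. By (U), $\|[b_{ij}u_{kl}]\|\le\|b\|\,\|[u_{kl}]\|$ for all matrices $[u_{kl}]$ over $S_I$. ∎

### 3.2. The reproducing formula

Put $\mathcal L(G)=L^1(G)\hat\otimes A(G)=L^1(G;A(G))$. Call $\varphi\in A_c(G)$ a *window* if $\int_G|\varphi(s^{-1})|^2ds=1$. Every non-zero element of $A_c(G)$ is a scalar multiple of a window. For $u\in A(G)$ and $F\in\mathcal L(G)$, define
$$(V_\varphi u)(s)=u\,L_s\bar\varphi,\qquad R_\varphi F=\int_GF(s)\,L_s\varphi\,ds\in A(G).$$

By left invariance, $\int_G|\varphi(s^{-1}x)|^2ds=1$ for every $x$. Evaluating at $x$ therefore gives

$$R_\varphi V_\varphi u=u\qquad\text{whenever }V_\varphi u\in\mathcal L(G). \tag{2}$$

**Proposition 2.**

1. For every window $\varphi$ and every $I$, the map $V_\varphi:S_I\to\mathcal L(G)$ is cb.
2. Every admissible ideal $X$ contains a window $\varphi$ for which $s\mapsto L_s\varphi$ is continuous in $X$.
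3. For any such window, $R_\varphi$ maps $\mathcal L(G)$ boundedly into $X$. This map is cb if $X$ is a cb $A(G)$-module.

*Proof.* 1. Let $C=K(\operatorname{supp}\varphi)^{-1}$, a compact set. If $u$ is supported in $tK$, then $uL_s\bar\varphi=0$ unless $s\in tC$. Hence
$$V_\varphi u=u\cdot\Psi_t,\qquad\text{where}\quad\Psi_t(s)=1_{tC}(s)\,L_s\bar\varphi .$$
The vector $\Psi_t\in\mathcal L(G)$ has norm $|C|\,\|\varphi\|_{A(G)}$, where $|C|$ denotes Haar measure. Since $\mathcal L(G)$ is a completely contractive $A(G)$-module through its second factor, $u\mapsto u\cdot\Psi_t$ has cb norm at most this number. The bound does not depend on $t$, so (U) applies.

2. Multiplying a non-zero element of $X$ by a suitable bump function gives $0\ne v\in X\cap A_c(G)$. We have
$$L_s(v^2)-L_r(v^2)=(L_sv-L_rv)(L_sv+L_rv).$$
As $s\to r$, the first factor tends to $0$ in $A(G)$ and the second stays bounded in $X$. So the product tends to $0$ in $X$. Let $\varphi$ be a suitable multiple of $v^2$.

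3. The map $f\mapsto f*\varphi=\int f(s)L_s\varphi\,ds$ is bounded from $L^1(G)$ to $X$, and
$$R_\varphi(f\otimes a)=a\,(f*\varphi).$$
Boundedness follows from (O2), and complete boundedness from (M). ∎

## 4. Proof of the theorem

### (a) Minimality and independence of the ideal

Let $X$ be admissible, and choose $\varphi$ as in Proposition 2. By (2), the composition
$$S_I\xrightarrow{\ V_\varphi\ }\mathcal L(G)\xrightarrow{\ R_\varphi\ }X$$
sends each $u$ to itself. So $S_I\subset X$ boundedly, and the inclusion is cb if $X$ is a cb module.

By Lemma 1 we may take $X=S_J$ for any other choice $J$ of ideal. Exchanging $I$ and $J$ shows that $S_I=S_J$ completely isomorphically. Choosing the ideal $A_C(G)$, when it is non-zero, shows that

$$\text{the inclusion } A_C(G)\to S_0(G)\text{ is cb for every compact }C. \tag{3}$$

Thus $S_0(G)$ contains $A_c(G)$ and is dense in $A(G)$. By Lemma 1 it is a contractive operator Segal algebra.

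For $u\in A_c(G)$, the map $s\mapsto L_su$ is continuous in $A(G)$ and locally takes values in a single $A_C(G)$. By (3) it is continuous in $S_0(G)$. Since $A_c(G)$ is dense in $S_0(G)$ by (1), and translations are isometric, the action is strongly continuous. ∎

All of Proposition 2 now applies to $X=S_0(G)$ with *any* window $\varphi$. We obtain cb maps

$$S_0(G)\xrightarrow{\ V_\varphi\ }\mathcal L(G)\xrightarrow{\ R_\varphi\ }S_0(G),\qquad R_\varphi V_\varphi=\mathrm{id}. \tag{4}$$

### (b) The group algebra

The inclusion $A(G)\to L^\infty(G)$ is contractive. By (O2), $L^1(G)$ is therefore a completely contractive $A(G)$-module under pointwise multiplication. For $u\in I$ we have $L_tu=(L_tu)\cdot1_{tK}$, and $\|1_{tK}\|_1=|K|$. So (U) shows that the inclusion $S_0(G)\to L^1(G)$ is cb. Its range contains $A_c(G)$ and is dense.

By (a), the operator $u\mapsto f*u=\int f(s)L_su\,ds$ has cb norm at most $\|f\|_1$ on $S_0(G)$. By (O1) and (O2), $S_0(G)$ is a completely contractive left $L^1(G)$-module.

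The right translations $u\mapsto u(\cdot\,r)$ commute with every $L_t$. For $r$ in a compact set, they map $I$ completely isometrically into a single $A_C(G)$. By (3) and (U), they are bounded on $S_0(G)$, locally uniformly in $r$. Strong continuity follows as in (a).

Finally, symmetry requires the maps $u\mapsto\Delta(r)u(\cdot\,r)$ to be isometric, where $\Delta$ is the modular function. Then $\Delta(r)\|u\|_\infty\le\|u\|_{S_0(G)}$ for all $r$. So $\Delta$ is bounded, and hence $\Delta=1$. ∎

### (c) Tensor products

By (O1), (O2) and (A2),
$$\mathcal L(G)\hat\otimes\mathcal L(H)=\mathcal L(G\times H),$$
with $F\otimes F'$ corresponding to the function $(s,t)\mapsto F(s)\times F'(t)$. Take windows $\varphi$ on $G$ and $\psi$ on $H$. Then $\omega=\varphi\times\psi$ is a window on $G\times H$, and the definitions give
$$V_\omega(u\times v)=V_\varphi u\otimes V_\psi v,\qquad R_\omega(F\otimes F')=R_\varphi F\times R_\psi F'. \tag{5}$$

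By (4), the following maps are cb:
$$\begin{aligned}
M&=R_\omega\circ(V_\varphi\otimes V_\psi):&&S_0(G)\hat\otimes S_0(H)\to S_0(G\times H),\\
M'&=(R_\varphi\otimes R_\psi)\circ V_\omega:&&S_0(G\times H)\to S_0(G)\hat\otimes S_0(H).
\end{aligned}$$
The first identity in (5), together with (2), gives $M(u\otimes v)=u\times v$ and $M'(u\times v)=u\otimes v$. Hence $M'M=\mathrm{id}$. The second identity now says that $M\circ(R_\varphi\otimes R_\psi)=R_\omega$. Hence $MM'=R_\omega V_\omega=\mathrm{id}$. ∎

### (d) Restriction

Write $\rho u=u|_H$. Complete boundedness follows from a support observation also used in [S]. If $tK\cap H$ is empty, then $\rho L_t=0$ on $I$. Otherwise choose $h\in tK\cap H$. Then $h^{-1}tK\subset K^{-1}K$, so $\rho L_t$ factors as
$$I\xrightarrow{\ \rho L_{h^{-1}t}\ }A_{K^{-1}K\cap H}(H)\hookrightarrow S_0(H)\xrightarrow{\ L_h\ }S_0(H).$$
The outer maps are complete contractions. The middle map is cb by (3) and does not depend on $t$. By (U), $\rho:S_0(G)\to S_0(H)$ is cb.

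Choose $\varphi\in A_c(G)$ with $\varphi(e)\neq0$, scaled so that $\psi=\varphi|_H$ is a window on $H$. By (M), the map
$$D:L^1(H)\hat\otimes A(G)\to S_0(G),\qquad D(f\otimes a)=a\int_Hf(h)L_h\varphi\,dh,$$
is cb. On elementary tensors one sees that
$$\rho D=R_\psi\circ(\mathrm{id}\otimes\rho).$$
Here $\mathrm{id}\otimes\rho$ is a complete quotient map onto $\mathcal L(H)$ by (A3) and (O1), and $R_\psi$ has a cb right inverse by (4). So $\rho D$ is a complete surjection. Since $D$ is cb, $\rho$ is one too. ∎

### (e) Averaging

Let $\pi:G\to Q=G/N$ be the quotient map. Normalise Haar measures so that Weil's formula $\int_Gf=\int_Q\tau f$ holds. Then $\tau$ maps $C_c(G)$ into $C_c(Q)$, and
$$\tau L_t=L_{\pi(t)}\tau,\qquad \tau\big((a\circ\pi)f\big)=a\,\tau f,\qquad \tau(f*g)=\tau f*\tau g.$$
There is also a continuous $\beta\ge0$ on $G$ with $\tau\beta=1$, called a Bruhat function. The map $\sigma f=\beta\,(f\circ\pi)$ is an isometry $L^1(Q)\to L^1(G)$ with $\tau\sigma=\mathrm{id}$. See [RS, Chapters 3 and 8] for these facts.

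We first prove the local statement, whose bounded version is due to Lohoué [L]. The argument is a form of Fell's absorption principle.

**Lemma 3.** The map $\tau:A_K(G)\to A_{\pi(K)}(Q)$ is cb.

*Proof.* Let $\lambda$ and $\lambda_Q$ be the left regular representations of $G$ and $Q$. For $f\in C_c(G)$, define the strong integral
$$\tilde f(xN)=\int_Nf(xn)\lambda(xn)\,dn\in VN(G).$$
The functions $\tilde f$ and $\tilde f(\cdot)^*$ are strongly continuous on $Q$, and their norms are dominated by $\tau|f|\in C_c(Q)$. Since $\lambda(xn)=\lambda(s)\lambda(s^{-1}xn)$, Fubini's theorem and Weil's formula give, for $f,g\in C_c(G)$ and $z\in Q$,
$$\widetilde{f*g}(z)=\int_Gf(s)\lambda(s)\,\tilde g(\pi(s)^{-1}z)\,ds=\int_Q\tilde f(y)\,\tilde g(y^{-1}z)\,dy. \tag{6}$$

Choose $f$ with $\int_Gf=1$, and $g$ equal to $1$ on $(\operatorname{supp}f)^{-1}K$. Then $f*g=1$ on $K$. Define bounded operators $P,W:L^2(G)\to L^2(Q;L^2(G))$ by
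$$(P\xi)(y)=\tilde g(y^{-1})\xi,\qquad (W\eta)(y)=\tilde f(y)^*\eta .$$
The map $\Theta(T)=W^*(T\otimes1)P$ is weak\* continuous and cb on $VN(Q)$. Since $\big((\lambda_Q(z)\otimes1)P\xi\big)(y)=\tilde g(y^{-1}z)\xi$, formula (6) says that
$$\Theta(\lambda_Q(z))=\widetilde{f*g}(z).$$
The operators $\lambda_Q(z)$ span a weak\* dense subspace, so $\Theta$ maps $VN(Q)$ into $VN(G)$. Its preadjoint $\Theta_*:A(G)\to A(Q)$ is cb and satisfies
$$(\Theta_*u)(z)=\big\langle\widetilde{f*g}(z),u\big\rangle=\tau\big((f*g)\,u\big)(z).$$
For $u\in A_K(G)$ this function is $\tau u$, which is supported in $\pi(K)$. ∎

Now choose $\chi\in C_c(G)$ with $\chi\ge1_K$. The terms of (1) satisfy $\tau|L_tu_t|\le\|\tau\chi\|_\infty\|u_t\|_{A(G)}$ everywhere, so $\tau$ can be applied term by term. By Lemma 3 and (3), the maps $\tau L_t=L_{\pi(t)}\tau:I\to S_0(Q)$ are uniformly cb. By (U), $\tau:S_0(G)\to S_0(Q)$ is cb.

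Choose a non-zero $\varphi\ge0$ in $A_c(G)$. By Lemma 3, we may scale it so that $\psi=\tau\varphi$ is a window on $Q$. By (M), (A1) and Lemma 1, the map
$$D:\mathcal L(Q)\to S_0(G),\qquad D(f\otimes a)=(a\circ\pi)\,\big((\sigma f)*\varphi\big),$$
is cb. Moreover
$$\tau D(f\otimes a)=a\,(f*\psi)=R_\psi(f\otimes a).$$
By (4), $DV_\psi$ is a cb right inverse of $\tau$. In particular, $\tau$ is a complete surjection. ∎

### (f) Recovering the group

Let $\gamma$ be a non-zero multiplicative linear functional on the pointwise algebra $S_0(G)$, and choose $v$ with $\gamma(v)=1$. Then $a\mapsto\gamma(av)$ is a character of $A(G)$ extending $\gamma$. So $\gamma$ is evaluation at a unique point. Applying this to point evaluations composed with $\Phi$ and with $\Phi^{-1}$ gives a bijection $\alpha:H\to G$ such that $\Phi u=u\circ\alpha$.

For $u\ge0$ in $S_0(G)$, put $U_u=\{x:u(x)>0\}$. These sets form a base of the topology, and $\alpha^{-1}(U_u)=U_{\Phi u}$. So $\alpha$ is continuous, and by symmetry it is a homeomorphism.

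For $u,v\ge0$ we have $U_{u*v}=U_uU_v$. Since $\Phi$ preserves convolution,
$$\alpha^{-1}(U_uU_v)=\alpha^{-1}(U_u)\,\alpha^{-1}(U_v).$$
Thus $\alpha(xy)\in U_uU_v$ whenever $\alpha(x)\in U_u$ and $\alpha(y)\in U_v$. Shrinking these two neighbourhoods gives $\alpha(xy)=\alpha(x)\alpha(y)$. ∎

## References

[BGS] P. Balazs, K. Gröchenig and M. Speckbacher, *Kernel theorems in coorbit theory*, Trans. Amer. Math. Soc. Ser. B 6 (2019); arXiv:1903.02961.

[E] P. Eymard, *L'algèbre de Fourier d'un groupe localement compact*, Bull. Soc. Math. France 92 (1964), 181–236.

[ER1] E. G. Effros and Z.-J. Ruan, *On approximation properties for operator spaces*, Internat. J. Math. 1 (1990), 163–187.

[ER2] E. G. Effros and Z.-J. Ruan, *Operator Spaces*, Oxford University Press, 2000.

[F1] H. G. Feichtinger, *On a new Segal algebra*, Monatsh. Math. 92 (1981), 269–289.

[F2] H. G. Feichtinger, *A characterization of minimal homogeneous Banach spaces*, Proc. Amer. Math. Soc. 81 (1981), 55–61.

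[F3] H. G. Feichtinger, *The concept of Wiener amalgam spaces*, arXiv:2606.29217.

[FG] H. G. Feichtinger and K. Gröchenig, *Banach spaces related to integrable group representations and their atomic decompositions, I*, J. Funct. Anal. 86 (1989), 307–340.

[FSW] B. E. Forrest, N. Spronk and P. J. Wood, *Operator Segal algebras in Fourier algebras*, Studia Math. 179 (2007); arXiv:math/0601509.

[H] C. Herz, *Harmonic synthesis for subgroups*, Ann. Inst. Fourier 23 (1973), no. 3, 91–123.

[J] M. S. Jakobsen, *On a (no longer) new Segal algebra: a review of the Feichtinger algebra*, J. Fourier Anal. Appl. 24 (2018); arXiv:1608.04566.

[L] N. Lohoué, *Remarques sur les ensembles de synthèse des algèbres de groupe localement compact*, J. Funct. Anal. 13 (1973), 185–194.

[OS] S. Öztop and N. Spronk, *$p$-Operator space structure on Feichtinger–Figà-Talamanca–Herz Segal algebras*, J. Operator Theory 74 (2015), 45–74; arXiv:1208.2072.

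[RS] H. Reiter and J. D. Stegeman, *Classical Harmonic Analysis and Locally Compact Groups*, 2nd ed., Oxford University Press, 2000.

[S] N. Spronk, *Operator space structure on Feichtinger's Segal algebra*, J. Funct. Anal. 248 (2007), 152–174; arXiv:math/0607299.
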